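\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Shortest paths and the pressure of compactified Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37B10, 28D20}
\keywords{Pressure, countable Markov shifts, metric compactifications}

\begin{abstract}
Iommi and Todd proved that a metric compactification does not change the pressure of a countable Markov shift whose vertices are sectorially arranged. We give a short proof in which the study of nested sectors and of boundary transitions is replaced by one construction: a path is closed up by two shortest paths. Mixing, finite entropy and most of the definition of a sector turn out to be unnecessary. An example shows that total boundedness of the metric alone is not enough, contrary to a conjecture of the same authors.
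\end{abstract}

\maketitle

\section{Introduction}

The pressure entered dynamics from statistical mechanics, and for continuous maps of compact metric spaces it is well understood \cite[Chapter 9]{W2}. The variational principle expresses it through the entropies and integrals of invariant measures. On a non-compact space that expression can be taken as a definition. One would then like to compactify the space and apply the classical theory, but a compactification may carry new invariant measures, and these may raise the pressure.

For a countable Markov shift (CMS) $(\Sigma,\sigma)$ this problem was studied by Iommi and Todd \cite{IT}. A totally bounded metric $\rho$ on the set of vertices $V$ gives a metric $d$ on $\Sigma$, see \eqref{eq:d}, whose completion $\bar\Sigma$ is compact. Their main theorem \cite[Theorem 1.1]{IT} says that the pressures $P_\Sigma$ and $P_{\bar\Sigma}$ agree on the space $UC_d(\Sigma)$ of uniformly continuous functions, provided that the shift is topologically mixing, has finite entropy, and $V$ is \emph{sectorially arranged}. Of the last condition we keep a single consequence, which we call \emph{small excursions}: paths that avoid a large enough finite set have small diameter (see Section~\ref{sec:sectors}). We prove the following form of their result.

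\begin{theorem}\label{thm:main}
Let $(\Sigma,\sigma)$ be a transitive CMS and $\rho$ a totally bounded metric on $V$. Suppose that $V$ is sectorially arranged or, more generally, that $\rho$ has small excursions. Then
\[
P_\Sigma(\phi)=P_{\bar\Sigma}(\phi)\qquad\text{for every }\phi\in UC_d(\Sigma).
\]
\end{theorem}

The general plan, which is to isolate the new measures and approximate them by periodic orbits, is due to Iommi and Todd. The simplification lies in how it is carried out. Their proof reduces to ergodic measures, describes how orbits pass between $V$ and its boundary, attaches boundary points to nested sectors, determines the transitions between boundary points, and then estimates $\phi$ along periodic orbits that spend a long time in a sector \cite[Sections 4.2 and 5]{IT}. Here one application of Poincar\'e recurrence locates the new measures (Lemma~\ref{lem:rec}). One explicit loop then shows both that they have zero entropy and that they cannot raise the pressure (Lemma~\ref{lem:loop}). Neither the sectors nor the function $\phi$ enter the construction of this loop, and the ergodic decomposition is not used. We rely only on textbook facts about compact systems. In Section~\ref{sec:ex} we show that the hypothesis on $\rho$ cannot simply be dropped, which disproves \cite[Conjecture 5.7]{IT}.

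Results of this kind go back to Gurevich \cite{Gu}, Zargaryan \cite{Z} and Gurevich and Savchenko \cite{GS}, who treated compactifications that add one symbol to the alphabet; see also Walters \cite{W1}. The finiteness of the set of loops of given length at a vertex, which drives Lemma~\ref{lem:rec}, is the $\mathcal F$-property of Iommi and Velozo \cite{IV1}, and it also underlies \cite[Lemma 4.8]{IT}. For $\rho(a,b)=|1/a-1/b|$, Iommi and Velozo showed that under this property the only new ergodic measure is the Dirac mass at infinity, and that it is a limit of invariant measures on $\Sigma$ \cite[Theorems 1.1 and 1.2]{IV2}.

Throughout, $\M_X$ is the set of invariant Borel probability measures of a system on $X$, and $h(\mu)$ is the entropy of $\mu$. Statements in \cite{IT} are numbered as in the arXiv version.

\section{Countable Markov shifts: preliminaries}

\subsection{Pressure in the compact case}
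Let $T$ be a continuous map of a compact metric space $X$ and let $\phi\in C(X)$. The topological pressure satisfies the variational principle \cite[Theorem 9.10]{W2},
\begin{equation}\label{eq:vp}
P_X(\phi)=\sup\Big\{h(\mu)+\int\phi\,d\mu:\ \mu\in\M_X\Big\},
\end{equation}
and $P_X(0)$ is the topological entropy. The map $\mu\mapsto h(\mu)$ is affine \cite[Theorem 8.1]{W2}. By Poincar\'e recurrence \cite[Theorem 1.4]{W2}, if $\mu\in\M_X$ then $\mu$-almost every point of a Borel set returns to that set infinitely often.

\subsection{Metrics and compactifications}
Consider a directed graph with vertex set $V=\N$. A \emph{path} of length $n\ge0$ is a word $y_0\dots y_n$ in which each $(y_i,y_{i+1})$ is an edge. It is a \emph{loop at} $a$ if $y_0=y_n=a$. The CMS of the graph is the set $\Sigma\subset V^{\N_0}$ of infinite paths, with the left shift $\sigma$. We always assume that it is \emph{transitive}, meaning that there is a path from any vertex to any other. Every topologically mixing CMS is transitive. For bounded continuous $\phi$, the pressure $P_\Sigma(\phi)$ is defined by \eqref{eq:vp} with $X=\Sigma$, and the entropy of the shift is $P_\Sigma(0)$.

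Let $\rho\le1$ be a totally bounded metric on $V$, let $\bar V$ be its compact completion, and put $\partial V=\bar V\setminus V$. For a fixed $\theta\in(0,1)$, the metric
\begin{equation}\label{eq:d}
d(x,y)=\sum_{i\ge0}\theta^i\rho(x_i,y_i)
\end{equation}
induces the product topology on the compact space $\bar V^{\N_0}$. So the completion $\bar\Sigma$ is the closure of $\Sigma$ in this space, and the shift acts continuously on it. Functions in $UC_d(\Sigma)$ are identified with their continuous extensions to $\bar\Sigma$. As in \cite{IT}, the metric $d$ is meant to generate the cylinder topology, so we take every vertex to be isolated for $\rho$. Remark~\ref{rem:isolated} shows that this convention costs no generality.

Since there are countably many edges, $\Sigma$ is a Borel subset of $\bar\Sigma$, and $\M_\Sigma$ is the set of $\mu\in\M_{\bar\Sigma}$ with $\mu(\Sigma)=1$. For every $\mu\in\M_{\bar\Sigma}$ and $i\ge0$, the sets $\Sigma\subset\sigma^{-i}\Sigma$ have equal measure, so
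\begin{equation}\label{eq:inv}
\sigma^{-i}\Sigma=\Sigma\quad\text{up to a $\mu$-null set.}
\end{equation}

\subsection{The new measures}
Let $B$ be the set of points of $\bar\Sigma$ that have no coordinate in $V$.

\begin{lemma}\label{lem:rec}
If $P_\Sigma(0)<\infty$, then $\mu(\Sigma\cup B)=1$ for every $\mu\in\M_{\bar\Sigma}$.
\end{lemma}

\begin{proof}
Fix $a\in V$ and $n\ge1$. Any $q$ distinct loops of length $n$ at $a$ can be concatenated into $q^k$ distinct paths of length $kn$, all in one finite subgraph. The compact subshift of that subgraph has entropy at least $\frac1n\log q$, so $q\le e^{nP_\Sigma(0)}$ by \eqref{eq:vp}. Thus there are only finitely many such loops. If $x\in\bar\Sigma$ and $x_0=x_n=a$ then, as $a$ is isolated, $x_0\dots x_n$ is a limit of these loops and hence is one of them.

By Poincar\'e recurrence, almost every $x$ with $x_0=a$ therefore belongs to $\Sigma$. By invariance and \eqref{eq:inv}, so does almost every $x$ with $x_i=a$. Now take the union over $a$ and $i$.
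\end{proof}

\section{Sectors and shortest paths}\label{sec:sectors}

In \cite[Definition 5.1]{IT}, $V$ is called \emph{sectorially arranged} if there are $N_k\to\infty$ and $\delta_k\to0$ and, for each $k$, disjoint sets $V_k^i$ (the \emph{sectors} of level $k$) covering $V\setminus\{1,\dots,N_k\}$, such that:
\begin{enumerate}
\item[(a)] each sector of level $k$ has diameter less than $\delta_k$;
\item[(b)] distinct sectors of the same level are not connected to one another;
\item[(c)] each sector is infinite and connected and, if $k\ge2$, lies in a sector of level $k-1$.
\end{enumerate}
By (b), a path avoiding $\{1,\dots,N_k\}$ stays in one sector of level $k$. By (a), the following property then holds, and it is all that we use.

\begin{definition}\label{def:small}
The metric $\rho$ has \emph{small excursions} if for every $\delta>0$ there is a finite set $F\subset V$ such that the vertices of any path avoiding $F$ lie within $\delta$ of one another.
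\end{definition}

\begin{lemma}\label{lem:loop}
Suppose that $\rho$ has small excursions and let $x\in B$. Then $\sigma x=x$, and $\phi(x)\le P_\Sigma(\phi)$ for every $\phi\in UC_d(\Sigma)$.
\end{lemma}

\begin{proof}
Given $\delta>0$, take $F$ as in Definition~\ref{def:small}. Choose $M$ so that each vertex of $F$ can be reached from the vertex $1$, and can reach $1$, in at most $M$ steps. Let $n\ge1$. Since $x$ is a limit of points of $\Sigma$ and no $x_i$ is in the finite set $F$, there is a path $y_0\dots y_n$ avoiding $F$ with $\rho(y_i,x_i)\le\delta$ for all $i\le n$. Close it up to a loop $z_0\dots z_\ell$, of length $\ell\ge n$, as follows:
\[
1\ \xrightarrow{\ \text{a shortest path}\ }\ y_0\to y_1\to\dots\to y_n\ \xrightarrow{\ \text{a shortest path}\ }\ 1.
\]
A shortest path from $1$ can meet $F$ only within its first $M$ steps, and a shortest path to $1$ only within its last $M$ steps. So all but at most $2M+1$ of the terms $z_0,\dots,z_{\ell-1}$ lie on a single path which contains $y_0\dots y_n$ and avoids $F$. Every vertex of that path is within $\delta$ of $y_0$, hence within $2\delta$ of $x_0$.

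In particular $\rho(x_n,x_0)\le3\delta$. As $\delta$ and $n$ are arbitrary, $x=(x_0,x_0,\dots)$ is a fixed point. Therefore, by \eqref{eq:d}, the periodic measure $\nu\in\M_\Sigma$ defined by the loop satisfies
\[
(1-\theta)\int d(w,x)\,d\nu(w)=\frac1\ell\sum_{j=0}^{\ell-1}\rho(z_j,x_0)\le2\delta+\frac{2M+1}{n}.
\]
Since $M$ does not depend on $n$, the right-hand side can be made arbitrarily small. We obtain measures $\nu_k\in\M_\Sigma$ converging weak* to the Dirac mass at $x$, and so $\phi(x)=\lim_k\int\phi\,d\nu_k\le P_\Sigma(\phi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inclusion $\M_\Sigma\subset\M_{\bar\Sigma}$ gives $P_\Sigma(\phi)\le P_{\bar\Sigma}(\phi)$. For the converse we may assume that $P_\Sigma(\phi)<\infty$. Then $P_\Sigma(0)<\infty$, because $\phi$ is bounded.

Let $\mu\in\M_{\bar\Sigma}$. By Lemma~\ref{lem:rec} and \eqref{eq:inv}, it is a convex combination of invariant measures carried by $\Sigma$ or by $B$. As entropy is affine, it suffices to prove $h(\mu)+\int\phi\,d\mu\le P_\Sigma(\phi)$ in these two cases. If $\mu(\Sigma)=1$, this is the definition of $P_\Sigma(\phi)$. If $\mu(B)=1$, Lemma~\ref{lem:loop} gives $h(\mu)=0$ and $\int\phi\,d\mu\le P_\Sigma(\phi)$.
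\end{proof}

\begin{remark}\label{rem:isolated}
The theorem also holds if some vertices are not isolated. The metric $\rho'(a,b)=\max\{\rho(a,b),|1/a-1/b|\}$ is totally bounded, has small excursions, isolates every vertex, and gives $\Sigma$ the same Borel sets. The identity of $\Sigma$ extends to a factor map from the new completion $\bar\Sigma'$ onto $\bar\Sigma$. The pressure of a continuous function on a factor is at most that of its lift \cite[Theorem 9.8]{W2}. Hence $P_\Sigma(\phi)\le P_{\bar\Sigma}(\phi)\le P_{\bar\Sigma'}(\phi)=P_\Sigma(\phi)$.
\end{remark}

\begin{remark}
In \cite[Corollary 4.5]{IT} the theorem is used to show that, when the entropy is finite, $P_\Sigma$ is Gateaux differentiable on a residual subset of $UC_d(\Sigma)$ and outside an Aronszajn null set. This conclusion holds for every totally bounded $\rho$. Indeed, $UC_d(\Sigma)\cong C(\bar\Sigma)$ is a separable Banach space, on which $P_\Sigma$ is finite, convex and $1$-Lipschitz by its definition. On such a space a continuous convex function is Gateaux differentiable on a dense $G_\delta$ set, by Mazur's theorem \cite[Theorem 1.20]{Ph}. A real Lipschitz function is Gateaux differentiable outside an Aronszajn null set, by Aronszajn's theorem \cite[Theorem 6.42]{BL}.
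\end{remark}

\section{An example}\label{sec:ex}

It was conjectured in \cite[Conjecture 5.7]{IT} that, for shifts of finite entropy, $P_\Sigma=P_{\bar\Sigma}$ for every totally bounded metric. A variant of the parity metric of \cite[Section 6.5]{IT} shows that this fails. The mechanism is familiar from coded subshifts, where the limits of single code words can carry the full entropy, see \cite{Pa}.

\begin{example}[Renewal shift with new entropy]
Take the edges $1\to m$ and $m+1\to m$ for all $m\in\N$. This shift is topologically mixing. A point of $\Sigma$ is determined by the times at which it visits $1$, so $\Sigma$ embeds measurably and equivariantly in the full shift on two symbols. Thus $P_\Sigma(0)\le\log2$.

Let $(c_m)_{m\in\N}$ be a sequence in $\{1,2,3\}$ containing every finite word infinitely often, and set
\[
\rho(a,b)=\begin{cases}|1/a-1/b|&\text{if }c_a=c_b,\\ 1&\text{if }c_a\ne c_b.\end{cases}
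\]
This metric is totally bounded, every vertex is isolated, and $\partial V$ has three points, one for each value of $c$. Any word of length $n+1$ in $\{1,2,3\}$ is read along the path $m,m-1,\dots,m-n$ for arbitrarily large $m$. Hence $\bar\Sigma$ contains the full shift $(\partial V)^{\N_0}$, and
\[
P_{\bar\Sigma}(0)\ge\log3>\log2\ge P_\Sigma(0).
\]
\end{example}

\end{document}
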